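\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Vanishing of Ceresa cycles via divisors on powers of the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laga and Shnidman that the Ceresa cycle of a curve $C$ with Jacobian $J$ is torsion whenever $\HH^3(J)_{\mathrm{prim}}^{\Aut(C)}=0$. It is a calculation with one divisor class on $C\times C$, valid in every characteristic, and it requires no theory of motives. The same calculation yields their conditional criterion modulo algebraic equivalence.

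We also reprove their description of the Ceresa cycles of Picard curves, without using any case of the Hodge conjecture, by identifying these cycles with lines on the Fermat cubic threefold.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective connected curve $C$ of genus $g\geq 2$ over an algebraically closed field $k$. Write $J$ for its Jacobian and $G$ for its automorphism group. Choose a divisor $e$ of degree $1$ such that $(2g-2)e-K_C$ is torsion, and let $\iota\colon C\to J$ be the map $x\mapsto x-e$. The Ceresa class is
\[
\kappa(C)=[\iota(C)]-(-1)^*[\iota(C)]\in \CH_1(J)\otimes\Q ,
\]
and $\bar\kappa(C)$ denotes its class modulo algebraic equivalence. Our arguments apply to every such $e$. By \cite{Ceresa}, both classes are nonzero for a very general complex curve of genus at least $3$. This note concerns curves whose symmetries force them to vanish.

\subsection{Vanishing criteria}
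Fix a Weil cohomology theory $\HH^*$, and put $\HH^3(J)_{\mathrm{prim}}=\HH^3(J)/\Theta\cdot\HH^1(J)$, where $\Theta$ is a theta divisor. Our main purpose is to simplify the proof of the following result of Laga and Shnidman.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm:main}
The class $\kappa(C)$ vanishes whenever $\HH^3(J)_{\mathrm{prim}}^G=0$.
\end{theorem}

Their proof places a component of $\kappa(C)$ in a primitive summand of the Chow motive of $J$. This takes the decompositions of Beauville, Deninger--Murre and K\"unnemann, a computation with Pontryagin products, and the $\mathfrak{sl}_2$-action on the Chow ring. Kimura's theory \cite{Kimura} then kills the summand, and a theorem of S.~Zhang \cite{Zhang} handles the other components.

We invoke none of these results. Beyond basic facts on cycles and Jacobians, we use only Fourier inversion and Schur--Weyl duality. We work with a modified diagonal $\gamma$ on $C^3$, and write down a correspondence that fixes $\gamma$ and annihilates $\HH^1(C)^{\otimes3}$. It need not be a projector, so no decomposition has to be constructed. Primitivity reduces to the adjunction formula. The nilpotence that forces $\gamma=0$ comes from the fact that the $(2g+1)$st power of a divisor on $J\times J$ is zero.

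The closest earlier argument is that of Qiu and W.~Zhang \cite{QZ}, who assume the stronger condition $(\HH^1(C)^{\otimes3})^G=0$. The cycle $\gamma$, the averaging on $C^3$ and the computation \eqref{eq:restrict} come from their paper. The symmetrizer and trace argument of \S\ref{subsec:nilp} is Kimura's idea; the one case we need has a short direct proof, which we give in full. Pulling back a vanishing power of a divisor from an abelian variety is a known source of tautological relations; see for instance \cite{CGJZ}.

A second choice of correspondence gives the companion criterion.

\begin{theorem}[{\cite[Theorem 1.2]{LS}}]\label{thm:alg}
Suppose that $k$ has characteristic $0$ and that $\HH^0(J,\Omega^3_J)^G=0$. Then the Hodge conjecture for abelian varieties implies $\bar\kappa(C)=0$.
\end{theorem}

As in \cite{LS}, the conjecture is needed only for $J\times A$, where $\HH^1(A)(-1)\simeq\HH^3(J)^G$.

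\subsection{Picard curves}
In characteristic $0$, a separable quartic $f=x^4+ax^2+bx+c$ defines a genus $3$ curve $C_f\colon y^3=f(x)$. Its classical invariants define a point
\[
P_f=(a^2+12c,\ 72ac-2a^3-27b^2)\quad\text{on}\quad E_f\colon y^2=4x^3-27\disc(f).
\]

\begin{theorem}[{\cite[Theorem 1.3]{LS}}]\label{thm:picard}
The class $\bar\kappa(C_f)$ is always zero. The class $\kappa(C_f)$ is zero exactly when $P_f$ has finite order.
\end{theorem}

The original proof combines Schoen's results on Weil classes \cite{Schoen}, normal functions, the Shioda--Tate formula and the bielliptic case \cite{LSbi}. We instead transfer $\gamma$ to a line on the Fermat cubic threefold, where the classical theory of the Fano surface applies. The common quotient used for this transfer is of the kind studied by Schoen \cite{Schoen} and Terasoma \cite{Terasoma}. Our coordinates on the Fano surface reflect Roulleau's description of it as a cover of the quintic del Pezzo surface \cite{Roulleau}. We do not treat the refinements in \cite{LS} concerning torsion orders.

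\subsection{Structure of paper}
In \S\ref{sec:background} we introduce $\gamma$ and prove the two propositions about it that we need. Theorems \ref{thm:main} and \ref{thm:alg} are deduced in \S\ref{sec:criteria}. Theorem \ref{thm:picard} is proved in \S\ref{sec:picard}, independently of \S\ref{subsec:nilp} and \S\ref{sec:criteria}.

\section{Notation and background}\label{sec:background}

\subsection{Chow groups}
From now on Chow groups have rational coefficients, and Tate twists are omitted. The symbol $\sim$ stands for either rational or algebraic equivalence. Whether a cycle is $\sim0$ is unchanged by an extension of algebraically closed fields (spread out and specialize), so in characteristic $0$ we may take $k=\C$. We put $H=\HH^1(C)$ and use $\iota^*$ to identify $\HH^*(J)$ with $\bigwedge^*H$.

Let $\ell=p_1^*\Theta+p_2^*\Theta-(p_1+p_2)^*\Theta\in\CH^1(J\times J)$ be the Poincar\'e class. By the theorem of the cube, $(u,v)^*\ell$ is additive in each of the maps $u,v$ to $J$. Fourier inversion \cite{Beauville} shows that the transform
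\[
\mathcal F(\alpha)=p_{2*}\bigl(p_1^*\alpha\cdot\exp\ell\bigr)
\]
is bijective on $\CH^*(J)/{\sim}$.

\subsection{The divisor $\pi$}
Let $\Delta$ be the diagonal of $C$, and set
\[
\pi=\Delta-e\times C-C\times e=(\iota\times\iota)^*\ell\in\CH^1(C\times C).
\]
The second equality follows from the seesaw principle, since both sides are symmetric and restrict to $x-e$ on $C\times\{x\}$. As $e=K_C/(2g-2)$ in $\CH^1(C)$, the class $\pi$ is $G$-invariant. Its cohomology class lies in $H\otimes H$, and it acts on $\HH^*(C)$ as the projection onto $H$.

On a power of $C$, subscripts denote pullback from the indicated coordinates, and $q$ is the projection forgetting coordinate $0$. The definition of $\pi$ and the adjunction formula give
\begin{equation}\label{eq:basic}
\Delta^*\pi=-2g\,e,\qquad
e_1\pi_{12}=e_2\pi_{12}=\Delta_*e-e\times e=:z .
\end{equation}
Both $\pi$ and $z$ push forward to zero on each factor of $C\times C$. Expanding $\pi_{02}=\Delta_{02}-e_0-e_2$ therefore gives $q_*(\pi_{01}\pi_{02})=\pi_{12}$, so $\pi$ is an idempotent correspondence.

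\subsection{Ceresa cycles and the small diagonal}
Let $X=C^3$, let $D\subset X$ be the small diagonal, and let $\Pi=\pi^{\otimes3}\in\CH^3(X\times X)$. The idempotent $\Pi$ projects $\HH^*(X)$ onto $H^{\otimes3}$. The class
\[
\gamma=\Pi[D]=q_*(\pi_{01}\pi_{02}\pi_{03})\in\CH^2(X)
\]
is fixed by $\Pi$ and by $G\times S_3$, with $G$ acting diagonally. Expanding $\pi_{03}$ and using $e_0\pi_{01}=e_1\pi_{01}$, we find
\begin{equation}\label{eq:gamma}
\gamma=\pi_{13}\pi_{23}-(e_1+e_3)\pi_{12}.
\end{equation}
Let $j\colon C^2\to X$ be the map $(x,y)\mapsto(x,y,y)$. Then \eqref{eq:basic} and \eqref{eq:gamma} give
\begin{equation}\label{eq:restrict}
j^*\gamma=-(2g+2)z .
\end{equation}

The next statement is a form of \cite[Theorem 1.5.5]{Zhang}. See \cite{MY,LMPRT} for more general comparisons, also by means of the Fourier transform.

\begin{proposition}\label{prop:compare}
We have $\kappa(C)\sim0$ if and only if $\gamma\sim0$.
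\end{proposition}

\begin{proof}
Put $\lambda=(\iota\times1)^*\ell\in\CH^1(C\times J)$, and write $q$ also for the projection to $J$. Then $q_*\lambda=0$, because $\lambda$ is trivial on $C\times\{0\}$. Hence
\begin{equation}\label{eq:fourier}
\mathcal F(\kappa(C))=q_*\bigl(\exp\lambda-\exp(-\lambda)\bigr)
=2q_*\Bigl(\frac{\lambda^3}{3!}+\frac{\lambda^5}{5!}+\cdots\Bigr).
\end{equation}

Suppose $\gamma\sim0$. Then $z\sim0$ by \eqref{eq:restrict}, so \eqref{eq:gamma} reads $\pi_{01}\pi_{02}\sim e_0\pi_{12}$ after renumbering. Thus
\[
\pi_{01}\pi_{02}\pi_{03}\sim \pi_{12}\,z_{03}\sim0 .
\]
Pulling back gives $\pi_{0r}\pi_{0s}\pi_{0t}\sim0$ on $C\times C^g$ for all $1\leq r,s,t\leq g$, distinct or not. So $(\pi_{01}+\dots+\pi_{0g})^3\sim0$. This class is the pullback of $\lambda^3$ along the generically finite surjection $C\times C^g\to C\times J$ given by summation. Therefore $\lambda^3\sim0$, and $\kappa(C)\sim0$ by \eqref{eq:fourier}.

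The converse is needed only in \S\ref{sec:picard}. If $\kappa(C)\sim0$, the codimension $2$ part of \eqref{eq:fourier} gives $q_*\lambda^3\sim0$. Pulling back along $\sum t_i\iota(x_i)\colon X\to J$ gives $q_*(\sum t_i\pi_{0i})^3\sim0$ for all integers $t_1,t_2,t_3$. The coefficient of $t_1t_2t_3$ is $6\gamma$.
\end{proof}

\subsection{Nilpotence}\label{subsec:nilp}
Put $d=2g$, $n=d^3+1$ and $V=\Q^d$. We use Schur--Weyl duality in the following form: the kernel of $\Q[S_n]\to\End(V^{\otimes n})$ is the two-sided ideal generated by $\sum_{\sigma\in S_{d+1}}\sgn(\sigma)\sigma$. Indeed, it is generated by the Young symmetrizers of the diagrams with more than $d$ rows \cite[Theorem 6.3]{FH}.

\begin{lemma}\label{lem:sym}
On $X^n\times X^n$, with coordinates $x_i,y_i\in X$, we have
\begin{equation}\label{eq:sym}
\sum_{\sigma\in S_n}\prod_{i=1}^n\Pi(x_i,y_{\sigma(i)})=0 .
\end{equation}
\end{lemma}

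\begin{proof}
We first work on $C^n\times C^n$, and put $\pi_\sigma=\prod_i\pi(x_i,y_{\sigma(i)})$. For integers $s_i,t_j$, the divisor $\sum_{i,j}s_it_j\pi(x_i,y_j)$ is the pullback of $\ell$ along $(\sum s_i\iota(x_i),\sum t_j\iota(y_j))$. Its $(d+1)$st power is zero, since $\dim(J\times J)=d$. Take the coefficient of $s_1t_1\cdots s_{d+1}t_{d+1}$ and multiply it by $\prod_{i>d+1}\pi(x_i,y_i)$. This gives $\sum_{\sigma\in S_{d+1}}\pi_\sigma=0$.

Let $\rho\colon\Q[S_n]\to\CH^n(C^n\times C^n)$ be the linear map $\sigma\mapsto\sgn(\sigma)\pi_\sigma$. Its kernel is a two-sided ideal, as one sees by permuting the $x_i$ and the $y_i$. So $\rho$ factors through the image $B$ of $\Q[S_n]$ in $\End(V^{\otimes n})$. Since $\bigwedge^n(V^{\otimes3})=0$, we have
\[
\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma\otimes\sigma\otimes\sigma=0
\quad\text{in}\quad B^{\otimes3}\subset\End\bigl((V^{\otimes3})^{\otimes n}\bigr).
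\]
Applying $\rho^{\otimes3}$ and the exterior product of cycles gives $\sum_\sigma\pi_\sigma\times\pi_\sigma\times\pi_\sigma=0$, which is \eqref{eq:sym}.
\end{proof}

\begin{proposition}\label{prop:nilp}
Suppose that $F\in\CH^3(X\times X)$ annihilates $H^{\otimes3}$ and satisfies $F\gamma\sim\gamma$. Then $\kappa(C)\sim0$.
\end{proposition}

\begin{proof}
Multiply \eqref{eq:sym} by $\prod_{i=2}^nF(y_i,x_i)$ and push forward to the coordinates $(x_1,y_1)$. In the term indexed by $\sigma$, a cycle of $\sigma$ of length $r$ not containing $1$ contributes the scalar factor $\deg((F\Pi)^r\cdot\Delta_X)$, where powers denote composition. This factor is zero, because $F\Pi$ is homologically trivial. Only the $n$-cycles remain, and each contributes $\Pi(F\Pi)^{n-1}$. This correspondence is therefore zero, and
\[
\gamma\sim\Pi(F\Pi)^{n-1}\gamma=0 .
\]
Now apply Proposition \ref{prop:compare}.
\end{proof}

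\section{The vanishing criteria}\label{sec:criteria}

Let $R\in\CH^3(X\times X)$ be the average of the graphs of the elements of $G\times S_3$. Then $R\gamma=\gamma$. Since classes of odd degree anticommute, the $S_3$-invariants in $H^{\otimes3}\subset\HH^3(X)$ are the alternating tensors. Thus
\[
T:=R(H^{\otimes3})\simeq\bigl(\textstyle\bigwedge^3H\bigr)^G=\HH^3(J)^G .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define correspondences $L$ from $C$ to $X$ and $\Lambda$ from $X$ to $C$ by
\[
L(v)=v_1\pi_{23}+v_2\pi_{13}+v_3\pi_{12},\qquad \Lambda=p_{1*}\,j^* .
\]
By \eqref{eq:restrict} we have $\Lambda\gamma=0$. For $v\in H$, equation \eqref{eq:basic} gives
\begin{equation}\label{eq:LL}
\Lambda L(v)=p_{1*}(-2g\,v_1e_2+2v_2\pi_{12})=(2-2g)v .
\end{equation}
If $v\in H^G$, then $L(v)$ lies in $H^{\otimes3}$ and is invariant under $G\times S_3$. So $L$ maps $H^G$ injectively to $T$. The hypothesis says that $\dim T=\dim H^G$, and hence $T=L(H^G)$. By \eqref{eq:LL}, the correspondence
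\[
F=\Bigl(1+\frac{1}{2g-2}L\Lambda\Bigr)R
\]
annihilates $H^{\otimes3}$. It fixes $\gamma$, so $\kappa(C)=0$ by Proposition \ref{prop:nilp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Take $k=\C$ and use rational singular cohomology. The polarizable Hodge structure $T$ has type $(2,1)+(1,2)$, so up to twist it is $\HH^1(A)$ for an abelian variety $A$. Consider the maps
\[
u\colon\HH^*(X)\xrightarrow{R\Pi}T\simeq\HH^1(A),\qquad
u'\colon\HH^*(A)\to\HH^1(A)\simeq T,
\]
which satisfy $u'u=R\Pi$. As $R\Pi$ is its own transpose, both are given by Hodge classes in $T\otimes\HH^*(A)$. If $\Sigma\colon X\to J$ is the sum map, the correspondence $R\Pi\Sigma^*$ maps $\HH^3(J)$ onto $T$. By semisimplicity, our two classes are images of Hodge classes on $J\times A$. The Hodge conjecture for $J\times A$ thus provides algebraic correspondences $U,U'$ inducing $u,u'$.

The divisor class $U\gamma\in\CH^1(A)$ is homologically trivial, since $u$ vanishes on $\HH^4(X)$. It is therefore algebraically trivial. So $F=R-U'U$ fixes $\gamma$ modulo algebraic equivalence and annihilates $H^{\otimes3}$, and Proposition \ref{prop:nilp} applies.
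\end{proof}

\section{Picard curves}\label{sec:picard}

\subsection{Generalities}
Take $k=\C$ and $C=C_f$. Let $e$ be the point at infinity, so that $4e=K_C$. For any $m$, let $\psi\colon\mu_3^m\to\mu_3$ be the product character, and let
\[
\epsilon=3^{-m}\sum_{\zeta\in\mu_3^m}\bigl(\psi(\zeta)+\psi(\zeta)^{-1}\bigr)[\zeta]\in\Q[\mu_3^m]
\]
be the idempotent belonging to the pair of characters $\psi^{\pm1}$. Its coefficients sum to zero. The group $\mu_3$ acts on $C$ by scaling $y$, so $\mu_3^3$ acts on $X$.

\begin{lemma}\label{lem:eps}
We have $\gamma=\epsilon[D]$.
\end{lemma}

\begin{proof}
The pullback to $C\times C$ of the diagonal of the $x$-line has class $3(e_1+e_2)$, and it is the sum of the graphs of the elements of $\mu_3$. Hence $\pi=1-\frac13\sum_{\zeta\in\mu_3}[\zeta]$, and $\Pi$ projects onto the characters $(\chi_1,\chi_2,\chi_3)$ with all $\chi_i\neq1$. Since $D$ is stable under the diagonal $\mu_3$, only characters with $\chi_1\chi_2\chi_3=1$ occur in $[D]$. The two conditions together leave $\psi^{\pm1}$.
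\end{proof}

\subsection{Lines on the Fermat cubic}
Let $Z\subset\PP^4$ be the threefold $z_1^3+z_2^3+z_3^3+z_4^3=z_0^3$, on which $\mu_3^4$ acts by scaling $z_1,\dots,z_4$. Let $r_1,\dots,r_4$ be the roots of $f$, and choose $\alpha_i$ with $\alpha_i^3=1/f'(r_i)$. For a polynomial $h=h_3t^3+\dots+h_0$, Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^4\alpha_i^3h(r_i)=h_3 .
\end{equation}
The case $h=(t-x)^3$ shows that $Z$ contains the line $\cL$ parametrized by
\begin{equation}\label{eq:line}
z_0=1,\qquad z_i=\alpha_i(r_i-x)\quad(1\leq i\leq4).
\end{equation}

\begin{proposition}\label{prop:line}
We have $\kappa(C_f)\sim0$ if and only if $\epsilon[\cL]\sim0$ in $\CH_1(Z)$.
\end{proposition}

\begin{proof}
View $X/(\mu_3^3\rtimes S_3)=\Sym^3\PP^1$ as the projective space of polynomials $h$, with $h=\prod_{j}(t-x_j)$ on the affine part. By \eqref{eq:lagrange}, the equations $z_0^3=h_3$ and $z_i^3=\alpha_i^3h(r_i)$ identify this space with $Z/\mu_3^4$. The quotients $X/(\ker\psi\rtimes S_3)$ and $Z/\ker\psi$ are normal $\mu_3$-covers of it. Their function fields are generated respectively by
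\[
w=y_1y_2y_3\qquad\text{and}\qquad w=\prod_{i=1}^4\frac{z_i}{\alpha_iz_0}.
\]
In both cases $w^3=\prod_ih(r_i)$ for monic $h$. So the two quotients are the same variety $Y$, with the same action of $\mu_3$. Moreover $D$ and $\cL$ have the same image in $Y$, namely the curve $h=(t-x)^3$, $w=f(x)$. It follows that $\epsilon[D]$ and $\epsilon[\cL]$ push forward to the same class, up to a nonzero rational factor.

For a quotient by a finite group, pushforward identifies the invariant classes with the Chow group of the quotient \cite[Example 1.7.6]{Fulton}. This remains true modulo algebraic equivalence, since a family of cycles on the quotient can be lifted and averaged. Hence $\epsilon[D]\sim0$ if and only if $\epsilon[\cL]\sim0$. Lemma \ref{lem:eps} and Proposition \ref{prop:compare} finish the proof.
\end{proof}

\subsection{The Fano surface}
We use the following classical facts about the smooth cubic threefold $Z$. Its lines form a smooth connected projective surface $S$, and the Abel--Jacobi map identifies $\Alb(S)$ with the intermediate Jacobian of $Z$ \cite{CG}. The Abel--Jacobi map also identifies the algebraically trivial classes in $\CH_1(Z)$ with $\Alb(S)(\C)\otimes\Q$ \cite{Murre,BeauvillePrym}.

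Let $E$ be the elliptic curve $y^2=4x^3-27$, and let $\zeta\in\mu_3^4$ act on it by $(x,y)\mapsto(\psi(\zeta)x,y)$. Then $\epsilon$ acts as $1\in\End(E)\otimes\Q$.

\begin{lemma}\label{lem:phi}
There is a nonconstant $\mu_3^4$-equivariant morphism $\phi\colon S\to E$ that sends each line \eqref{eq:line} to the image of $P_f$ under an isomorphism of elliptic curves $E_f\simeq E$.
\end{lemma}

\begin{proof}
The lines meeting the five coordinate hyperplanes in five distinct points form a nonempty open subset of $S$. Such a line has a parametrization $z_0=1$, $z_i=\alpha_i(r_i-x)$ with the $r_i$ distinct and $\sum r_i=0$. It is unique up to the scaling $(r_i,\alpha_i)\mapsto(sr_i,\alpha_i/s)$. Put $f=\prod(x-r_i)$. The condition that the line lie on $Z$ is a Vandermonde system in the $\alpha_i^3$, whose only solution is $\alpha_i^3=1/f'(r_i)$.

Let $\alpha=\prod\alpha_i$ and $\delta=\prod_{i<j}(r_i-r_j)$. Then $\alpha^{-3}=\delta^2=\disc(f)$, so $(x,y)\mapsto(\alpha x,y/\delta)$ is an isomorphism $E_f\to E$. Define $\phi$ to be the image of $P_f$. The coordinates of $P_f$ are homogeneous of degrees $4$ and $6$ in the $r_i$, so $\phi$ is unchanged by scaling. It is equivariant, since $\zeta$ fixes the $r_i$ and multiplies $\alpha$ by $\psi(\zeta)$. Its first coordinate vanishes for $f=x^4+x$ but not for $f=x^4+1$. Finally, a rational map from a smooth variety to an elliptic curve extends to a morphism.
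\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
The cycle $\epsilon[\cL]$ is a combination of lines whose coefficients sum to zero. As $S$ is connected, it is algebraically trivial, and $\bar\kappa(C_f)=0$ by Proposition \ref{prop:line}.

Let $Q$ be the cubic form defining $Z$, and let $\Omega$ be the standard generator of $\HH^0(\PP^4,\Omega^4(5))$. The residues of $z_i\Omega/Q^2$ for $0\leq i\leq4$ form a basis of $\HH^{2,1}(Z)$. Their characters are $\psi,\psi\zeta_1,\dots,\psi\zeta_4$, and only the first is among $\psi^{\pm1}$. So $\epsilon$ cuts out an elliptic curve $E'\subset\Alb(S)$.

The surjection $\Phi\colon\Alb(S)\to E$ induced by $\phi$ satisfies $\Phi\epsilon=\epsilon\Phi=\Phi$, so it restricts to an isogeny $E'\to E$. The Abel--Jacobi image of $\epsilon[\cL]$ lies in $E'(\C)\otimes\Q$, and $\Phi$ sends it to $\epsilon\,\phi(\cL)=\phi(\cL)$ in $E(\C)\otimes\Q$. Therefore $\epsilon[\cL]=0$ if and only if $\phi(\cL)$ is torsion. By Proposition \ref{prop:line} and Lemma \ref{lem:phi}, this is the second assertion.
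\end{proof}

\end{document}
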